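\documentclass[aip,jmp,amsmath,amssymb,reprint]{revtex4-1}
\newtheorem{result}{Result}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Predicting the outcome of roulette without measuring the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small and Tse showed that the position, velocity and acceleration of a roulette ball are enough to obtain a positive expected return. We show that on a slightly tilted table none of the three is needed. For a class of drag laws ranging from constant to quadratic, we prove that the ball leaves the rim at the first solution of Kepler's equation, up to an explicit error that does not depend on the launch speed. This determines, to within an explicit bound, the best return of a player who watches only the rotor and notes the moment of launch. For small tilt the bias is a Bessel function of the product of tilt and rotor speed. Harder launches erase the bias if the drag grows more slowly than the speed, but not if it grows faster. In a worked example, with the scatter calibrated to the hit rate reported by Small and Tse, the break-even tilt lies between $0.015^\circ$ and $0.025^\circ$, and a tilt of $0.2^\circ$ returns more than $18\%$. All results are derived from a mechanical model, and no experiments are reported.
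\end{abstract}

\maketitle

\begin{center}
``A very small cause which escapes our notice\\
determines a considerable effect\ldots''\\
(Henri Poincar\'e \cite{poincare})
\end{center}

\begin{quotation}
Roulette is supposed to be fair because a small change in the launch makes a large change in the outcome. Two everyday imperfections undo this. Drag that rises with speed makes the ball forget how hard it was thrown, so it drops at nearly the same time on every spin. Tilt makes it prefer to drop in the same place. Neither effect is enough alone. We calculate what they are worth together, and find an edge at tilts too small to exclude the ball from any part of the rim.
\end{quotation}

\section{A history of roulette prediction}

A European wheel has 37 pockets and pays 35 to 1, so a bet placed at random returns $-2.7\%$. One way to do better is to find defective pockets. The statistics of that search were developed by Ethier \cite{ethier}, and it continues to attract attention \cite{bunching,biased}. We assume throughout that the pockets are identical.

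The other way is to use mechanics. Thorp \cite{thorp69}, working with Shannon, found that a tilt of $0.2^\circ$ creates a forbidden zone, an arc of the rim from which the ball never falls. He reported that about a third of the wheels he examined were tilted this much, and that a small computer could obtain a return of $44\%$ on them. Farmer, Packard and their colleagues later built a computer into a shoe \cite{bass}. Eichberger \cite{eichberger} integrated an equation of motion with quadratic drag, constant friction and tilt, and Strza{\l}ko {\em et al.} \cite{strzalko} gave a detailed mechanical model. The value of a preferred drop zone is well known to players and casinos \cite{chellel}.

Small and Tse \cite{smalltse} modelled the ball with constant deceleration and predicted its fall from its measured position, velocity and acceleration. Timing by hand, they chose the correct half of the wheel in 13 of 22 trials, a return of $18\%$. They also argued geometrically that tilt biases the drop, but did not calculate the resulting return. All of these physical schemes depend on observing the ball in flight.

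There is a classical reason to think that they must. Poincar\'e \cite{poincare} argued that a smooth distribution of launch speeds, stretched over many turns, gives a uniform outcome. Hopf \cite{hopf} and Copeland \cite{copeland} extended the argument to general systems with friction, and Engel \cite{engel} gives rates of convergence and treats velocity-dependent forces. Gamblers have nevertheless long spoken of a ``dealer's signature'' linking the launch to the outcome. Thorp \cite{thorp84} doubted that a croupier could be consistent enough to produce one.

We show that a tilted table produces such a signature even when the launch point is completely random and the number of laps varies. In Section~\ref{model} we locate the drop, with explicit errors, for a general drag law. In Section~\ref{results} we obtain the distribution of the outcome and the best return, and identify the drag laws for which Poincar\'e's conclusion survives. Section~\ref{defence} considers what a casino can do. The equation of motion and the existence of forbidden zones are due to the authors above. To our knowledge the error bounds, the formula for the bias and the criterion on the drag are new.

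\section{A model for the tilted wheel}
\label{model}

Following Ref.~\onlinecite{smalltse}, we treat the ball as a point on a cone of slope $\alpha$, bounded by a rim of radius $r$. The table is tilted by $\delta\ge0$. The angle $\theta$ is measured from the highest point of the rim in the direction of travel, and is not reduced modulo $2\pi$. In the rim,
\begin{equation}
\ddot\theta=-f(\dot\theta)+\frac gr\sin\delta\,\sin\theta ,
\label{motion}
\end{equation}
where $f>0$ is the drag. Resolving forces along the slope shows that the ball presses on the rim while
\begin{equation}
r\dot\theta^2>g(\cos\delta\tan\alpha+\sin\delta\cos\theta).
\label{contact}
\end{equation}
The {\em drop} is the first failure of (\ref{contact}). We write $\Theta$ for its angle and $T$ for its time. The rotor turns against the ball at constant speed $\Omega>0$.

Let $\omega_c^2=(g/r)\cos\delta\tan\alpha$ and take $1/\omega_c$ as the unit of time. The parameters are
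\begin{equation}
\mu=\frac{\tan\delta}{\tan\alpha},\quad
\varepsilon=\frac{f(\omega_c)}{\omega_c^2},\quad
\rho=\frac{\Omega}{\omega_c},\quad
\kappa=\frac{3\mu}{2\varepsilon}.
\end{equation}
The last compares tilt with friction. Since friction is weak, $\kappa$ can be of order one on a table that looks level. Put $F(x)=f(\omega_c\sqrt x)/f(\omega_c)$, so that $F(1)=1$. We assume throughout that $\mu\le1/30$ and that $F$ is twice continuously differentiable, with
\begin{equation}
0\le xF'\le F,\qquad 0\le -x^2F''\le F/4 .
\label{drag}
\end{equation}
Any sum of terms $a\omega^p$ with $a>0$ and $0\le p\le2$ qualifies as $f$. This includes the drag laws of Refs.~\onlinecite{smalltse} and \onlinecite{eichberger}.

\subsection{From launch to drop}
\label{launch}

Write $w=\dot\theta^2$ and $s=2\mu\cos\theta$, and let $u=w+s$, which is twice the energy. Equations (\ref{motion}) and (\ref{contact}) become
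\begin{equation}
\frac{du}{d\theta}=-2\varepsilon F(w),\qquad u>1+3\mu\cos\theta .
\label{energy}
\end{equation}
A launch is a pair $(\theta_0,u_0)$ at time zero. On a level table the angle and time still to run would be
\begin{equation}
S(u)=\int_1^u\!\frac{dx}{2\varepsilon F(x)},\quad
L(u)=\int_1^u\!\frac{dx}{2\varepsilon\sqrt x\,F(x)} .
\end{equation}
We consider only launches with $S(u_0)>\kappa$. By (\ref{taylorS}) below, these start in contact with the rim. Our aim is to show that $\theta+S(u)$ and $t+L(u)$ barely change, however many laps the ball makes.

\subsubsection*{(i) Ball circles the rim}

By (\ref{drag}), $F$ is nondecreasing and $F(x)/x$ is nonincreasing. Hence $F(x)\ge0.9$ for $x\ge0.9$. Also $m=F'/F$ is nonincreasing, with $0\le m(x)\le1/x$. Up to the drop, both $u$ and $w$ are at least $1-3\mu\ge0.9$. So $du/d\theta\le-1.8\varepsilon$, and the drop does occur.

We need two estimates, in which the integrals run from the launch to any point up to the drop. If $G\ge0$ is nonincreasing, then $G(u(\theta))$ is nondecreasing in $\theta$, and the second mean value theorem gives
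\begin{equation}
\Big|\int s\,G(u)\,d\theta\Big|\le4\mu\,G(0.9).
\label{osc}
\end{equation}
If $\zeta$ lies between $u$ and $w$, then $\zeta\ge u-2\mu\ge5/6$. Changing variable to $u$ gives, for $p>1$,
\begin{equation}
\int\zeta^{-p}\,d\theta\le\frac{(6/5)^{p-1}}{1.8\,\varepsilon\,(p-1)} .
\label{tail}
\end{equation}
We also use the identity $\mu^2/\varepsilon=2\kappa\mu/3$.

\subsubsection*{(ii) Ball keeps its projected angle}

By (\ref{energy}) and Taylor's theorem,
\[
\frac{d}{d\theta}\big(\theta+S(u)\big)=1-\frac{F(w)}{F(u)}=s\,m(u)+b,
\]
where $b=-s^2F''(\zeta)/(2F(u))$ for some $\zeta$ between $u$ and $w$. Since $F(\zeta)/F(u)\le\max(1,\zeta/u)\le1.08$, condition (\ref{drag}) gives $0\le b\le0.54\mu^2\zeta^{-2}$. Then (\ref{tail}) gives $\int b\,d\theta\le0.24\kappa\mu$. Applying (\ref{osc}) with $G=m$, we find
\begin{gather}
\theta+S(u)=\theta_0+S(u_0)+\xi_1,\label{angle}\\
-4.5\mu\le\xi_1\le4.5\mu+0.24\kappa\mu .\nonumber
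\end{gather}

\subsubsection*{(iii) Ball keeps its projected time}

Since $dt/d\theta=w^{-1/2}$, the same expansion gives
\begin{align*}
\frac{d}{d\theta}\big(t+L(u)\big)&=w^{-1/2}-u^{-1/2}\frac{F(w)}{F(u)}\\
&=s\,G(u)+\tfrac38s^2\tilde\zeta^{-5/2}+u^{-1/2}b .
\end{align*}
Here $\tilde\zeta$ lies between $u$ and $w$, and $G=\frac12u^{-3/2}+u^{-1/2}m$ is nonincreasing with $G(0.9)<1.76$. The last two terms are nonnegative. By (\ref{tail}) their integrals are at most $0.49\kappa\mu$ and $0.26\kappa\mu$. Hence
\begin{gather}
t+L(u)=L(u_0)+\xi_2,\label{time}\\
-7.1\mu\le\xi_2\le7.1\mu+0.75\kappa\mu .\nonumber
\end{gather}

\subsubsection*{(iv) Ball drops}

We have $S'(1)=L'(1)=1/(2\varepsilon)$. For $x\ge0.9$ we also have $0\le-2\varepsilon S''\le0.9^{-2}$ and $0\le-2\varepsilon L''\le1.5\times0.9^{-5/2}$. Expanding about $x=1$,
\begin{align}
0\le\kappa\cos\theta-S(1+3\mu\cos\theta)&\le1.86\kappa\mu,\label{taylorS}\\
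0\le\kappa\cos\theta-L(1+3\mu\cos\theta)&\le2.93\kappa\mu.\label{taylorL}
\end{align}
Define
\begin{gather*}
X=\theta_0+S(u_0)+\kappa\mu,\qquad T_0=L(u_0)+2\kappa\mu,\\
\eta_1=(4.5+1.1\kappa)\mu,\qquad\eta_2=(7.1+2\kappa)\mu,\\
P(\theta)=\theta+\kappa\cos\theta,\quad K(x)=\min\{\theta:P(\theta)\ge x\}.
\end{gather*}
Thus $K(x)$ is the first solution of $P(\theta)=x$. After a quarter turn of the origin, this is Kepler's equation with eccentricity $\kappa$.

By (\ref{angle}) and (\ref{taylorS}), the quantity $S(u)-S(1+3\mu\cos\theta)$ differs from $X-P(\theta)$ by at most $\eta_1$. It is positive before the drop and zero at the drop. Therefore $P(\Theta)\ge X-\eta_1$, while $P(\theta)<X+\eta_1$ for $\theta_0\le\theta<\Theta$. For $\theta<\theta_0$ we have $P(\theta)<\theta_0+\kappa<X$. These inequalities locate $\Theta$, and (\ref{time}) and (\ref{taylorL}) then locate $T$.

\begin{result}
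For every drag law satisfying (\ref{drag}) and every launch,
\begin{gather}
K(X-\eta_1)\le\Theta\le K(X+\eta_1),\label{sandwich}\\
|T-T_0+\kappa\cos\Theta|\le\eta_2 .\label{droptime}
\end{gather}
\end{result}

On a level table both errors vanish, and $F\equiv1$ gives the drop angle and time of Small and Tse.

\subsection{The drop zone}
\label{zone}

Let $\Theta^*$ be $K(X)$ modulo $2\pi$, for $X$ uniform over a period. If $\kappa\le1$ then $P$ is increasing, and $\Theta^*$ has density
\begin{equation}
p_\kappa(\theta)=\frac{1-\kappa\sin\theta}{2\pi}
\label{density}
\end{equation}
on the whole rim.

If $\kappa>1$, then $P$ has local maxima at $\theta_+=\arcsin(1/\kappa)$ modulo $2\pi$, each $2\pi$ higher than the last. It increases on $(-\pi-\theta_+,\theta_+)$, and this interval contains exactly one $\theta_-$ with $P(\theta_-)=P(\theta_+)-2\pi$. As $x$ runs over $(P(\theta_+)-2\pi,P(\theta_+)]$, the first solution $K(x)$ runs over $(\theta_-,\theta_+]$. So (\ref{density}) holds on this arc, and the density is zero elsewhere. The rest of the rim is Thorp's forbidden zone.

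The arc is shorter than a half circle exactly when $P(\theta_+-\pi)<P(\theta_+)-2\pi$, that is, when $\kappa>\sqrt{1+\pi^2/4}$. It shrinks to a point as $\kappa\to\infty$, because $\theta_+\to0$ and $\kappa(\cos\theta_+-\cos\theta_-)\le2\pi$. This sharpens the picture in Ref.~\onlinecite{smalltse} of a roughly uniform drop on less than half the rim. Two thirds of $\kappa$ comes from the last term of (\ref{motion}), which that model omits.

\section{Analytical results}
\label{results}

Measure positions on the rotor from the point that is at $\theta=0$ at time zero. At the drop, the ball is over the position
\[
\gamma=\Theta+\rho T\pmod{2\pi}.
\]
Its speed is then fixed by (\ref{contact}), so $(\gamma,\Theta)$ determines the state of the system. Whatever follows, including the descent, any return to the rim and the bouncing, is described by the probabilities $h_j(\gamma,\Theta)$ that pocket $j$ wins. These are periodic in both arguments. Identical pockets means that $h_j(\gamma,\theta)=h_0(\gamma-2\pi j/37,\theta)$.

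Every bet at standard odds is a mixture of single-pocket bets. The best expected return per unit stake is therefore
\begin{equation}
R=36\max_j\E\,h_j(\gamma,\Theta)-1 .
\end{equation}
We call $|\E e^{i\gamma}|$ the {\em signal}. It is one for a perfect prediction of $\gamma$ and zero if $\gamma$ is uniform.

\subsection{A player who ignores the ball}
\label{blind}

Suppose that the launch point $\theta_0$ is uniform and independent of $u_0$, whose distribution is arbitrary. The player sees neither. On a level table $\gamma$ is then exactly uniform. For the tilted table, take $\Theta^*$ independent of $u_0$ and put
\begin{gather*}
\gamma^*=\Theta^*-\rho\kappa\cos\Theta^*+\rho T_0,\\
\eta=\max(1,\rho\kappa)\,\eta_1+\rho\,\eta_2 .
\end{gather*}

\begin{result}
Let $H(\gamma,\theta)$ be continuously differentiable and $2\pi$-periodic in both arguments, with $|\partial_\gamma H|\le\Lambda$ and $|\partial_\theta H|\le\Lambda'$. Then
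\begin{equation}
|\E H(\gamma,\Theta)-\E H(\gamma^*,\Theta^*)|\le\Lambda\eta+\Lambda'\eta_1 .
\label{main}
\end{equation}
In particular, for $k\ge1$,
\begin{equation}
|\E e^{ik\gamma}-A_k\chi_k|\le k\eta ,
\label{factor}
\end{equation}
where $\chi_k=\E e^{ik\rho T_0}$ and $A_k=\E e^{ik(\Theta^*-\rho\kappa\cos\Theta^*)}$. For $\kappa\le1$,
\begin{equation}
A_k=(-i)^k\Big(1+\frac1\rho\Big)J_k(k\rho\kappa).
\label{bessel}
\end{equation}
\end{result}

Taking $H=h_j$ determines $R$ to within $36(\Lambda\eta+\Lambda'\eta_1)$ for any smooth scatter. The croupier and the high-speed drag enter the formula only through the spread of the level-table running time $T_0$.

To prove (\ref{main}), fix $u_0$, so that $X$ is uniform over a period. Put $\Phi(z)=H(z-\rho\kappa\cos z+\rho T_0,z)$. By (\ref{droptime}), $H(\gamma,\Theta)$ differs from $\Phi(\Theta)$ by at most $\Lambda\rho\eta_2$. The mean of $|1+\rho\kappa\sin z|$ is at most $\max(1,\rho\kappa)$, so
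\begin{equation}
\frac1{2\pi}\int_0^{2\pi}|\Phi'|\,dz\le\Lambda\max(1,\rho\kappa)+\Lambda' .
\label{variation}
\end{equation}

It remains to compare $\Theta$ with $K(X)$. The function $K$ may jump, so we cannot do this pointwise. Note first that $\Theta$ is a nondecreasing function of $\theta_0$, and hence of $X$. Indeed, a ball launched from an earlier point has either dropped or lost energy when it reaches the later launch point. Solutions of (\ref{energy}) do not cross, so it drops no farther along.

For each $z$, the sets $\{x:\Theta(x)\le z\}$ and $\{x:K(x)\le z\}$ are therefore half-lines. By (\ref{sandwich}) their endpoints differ by at most $\eta_1$. So the region between the graphs of $\Theta$ and $K$ has horizontal sections of length at most $\eta_1$. This region is invariant under $(x,z)\mapsto(x+2\pi,z+2\pi)$. Integrating $|\Phi'(z)|$ over one period of it, in either order, gives
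\[
\int_0^{2\pi}\!|\Phi(\Theta(x))-\Phi(K(x))|\,dx\le\eta_1\!\int_0^{2\pi}\!|\Phi'|\,dz .
\]
Together with (\ref{variation}) and an average over $u_0$, this proves (\ref{main}). The choice $H=e^{ik\gamma}$ gives (\ref{factor}).

For (\ref{bessel}), substitute $\theta=\psi-\pi/2$ in (\ref{density}):
\begin{align*}
A_k&=\frac{(-i)^k}{2\pi}\int_0^{2\pi}e^{ik(\psi-\rho\kappa\sin\psi)}(1+\kappa\cos\psi)\,d\psi\\
&=(-i)^k\Big[J_k+\frac\kappa2(J_{k-1}+J_{k+1})\Big](k\rho\kappa).
\end{align*}
Now use $J_{k-1}(z)+J_{k+1}(z)=2kJ_k(z)/z$. Integrals of this kind are familiar from Bessel's solution of Kepler's equation \cite{watson} and from electron bunching in the klystron \cite{webster}.

For small tilt $|A_1|\approx(1+\rho)\kappa/2$, so the motion of the rotor strengthens the bunching. For $0<\kappa\le1$ and $\rho\le1$, the bound $J_1(z)\ge z/2-z^3/16$ and the definition of $\eta$ give
\begin{equation}
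|A_1|\ge\tfrac7{16}(1+\rho)\kappa,\qquad\eta\le5\varepsilon(1+\rho)\kappa .
\label{relative}
\end{equation}
The error is thus of order $\varepsilon$ relative to $A_1$, however small the tilt.

More tilt is not always better for this player. Since $\kappa\cos K(x)=x-K(x)$ and the drop zone shrinks to a point, $|A_1|\to|\sin\pi\rho|/(\pi\rho)$ as $\kappa\to\infty$. At $\rho=1$ this limit is zero, whereas $\kappa=1$ gives $2J_1(1)=0.88$.

\subsection{A player who times the ball}
\label{timed}

Now let $\theta_0$ be fixed. This describes a croupier who always launches from the same place. It also describes a player who restarts the clock at his last sighting of the ball, in which case the distribution of $u_0$ represents his uncertainty about its speed.

\begin{result}
If $\theta_0$ is fixed, $u_0\ge v^2$ with $v>0$, and $X$ has a density $q$ of total variation $V$, then
\[
|\E e^{ik\gamma}-A_k\chi_k|\le2(1+2\pi V)k\eta+\pi\Big(V+\frac{k\rho}{v}\Big).
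\]
\end{result}

To see this, put $\Phi(z)=e^{ik(z-\rho\kappa\cos z)}$. By Result 1,
\[
|e^{ik\gamma}-\Phi(K(X))e^{ik\rho T_0}|\le k\rho\eta_2+\int_{K(X-\eta_1)}^{K(X+\eta_1)}\!|\Phi'|\,dz .
\]
The last integral is periodic in $X$, and its mean over a period is at most $2\eta_1k\max(1,\rho\kappa)$. The density of $X$ modulo $2\pi$ is at most $1/(2\pi)+V$, because each term of $\sum_nq(x+2\pi n)$ differs from the mean of $q$ over the next period by at most the variation of $q$ there. This accounts for the first term of the bound.

What remains is
\[
\int\big[\Phi(K(x))-A_k\big]\,q(x)\,e^{ik\rho T_0(x)}\,dx .
\]
The bracket is periodic, with mean zero and mean square at most one. It therefore has an antiderivative bounded by $\pi$. Since $dT_0/dx=u_0^{-1/2}\le1/v$, the other factor has total variation at most $V+k\rho/v$. Integration by parts gives the second term. This last step adapts a standard total variation estimate from the method of arbitrary functions \cite{engel}.

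Suppose, for instance, that timing leaves $X$ uniform on an interval of length $\ell$. Then $V=2/\ell$ and
\[
|\chi_1|\ge1-\tfrac12\rho^2\,{\rm Var}\,T_0\ge1-\frac{\rho^2\ell^2}{24v^2}.
\]
Let $\ell\to\infty$ with $\ell\rho/v\to0$. On a level table $A_1=\eta=0$, and the signal vanishes. On a tilted table it stays within $2\eta+o(1)$ of $|A_1|$. Tilt thus enlarges the tolerable error from order one to order $v/\rho$, which is the ratio of ball speed to rotor speed.

\subsection{Harder launches}
\label{harder}

Poincar\'e's argument suggests that the croupier need only throw harder. Let $u_0=nU$, where $U\ge1$ has a fixed density. Let $\theta_0$ be uniform and independent of $U$, and let $n\to\infty$ on a fixed table.

\begin{result}
(a) If $f(\omega)/\omega\to\infty$ as $\omega\to\infty$, then $|\chi_k|\to1$. If also $\varepsilon\le1/20$, $\rho\le1$ and $0<\kappa\le1$, the signal exceeds $(1+\rho)\kappa/6$ for all large $n$.

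(b) If $F(x)/\sqrt x\to a\in(0,\infty)$, then $|\chi_k|\to|\E U^{ik\rho/(2\varepsilon a)}|$.

(c) If $f(\omega)/\omega\to0$, then $R\to-1/37$, whatever the tilt and the scatter.
\end{result}

For (a) and (b), write
\[
L(nU)-L(n)=\frac1{2\varepsilon}\int_1^U\frac{\sqrt{nx}}{F(nx)}\,\frac{dx}{x}.
\]
This tends to $0$ in case (a) and to $(\ln U)/(2\varepsilon a)$ in case (b). Bounded convergence gives the limits of $|\chi_k|$. The bound on the signal follows from (\ref{factor}) and (\ref{relative}), since $7/16-1/4>1/6$.

Part (c) has no error term and needs a different argument. On the cylinder of states $(\theta,u)$, the motion is the flow of the vector field $(\sqrt w,-2\varepsilon F(w)\sqrt w)$. By (\ref{drag}), its divergence is at most $(\mu+3\varepsilon F(w))/\sqrt w$ in modulus. Both this bound and $|\dot u|/u$ tend to zero as $u\to\infty$. So, uniformly for $|t|\le2\pi/\rho$ and $u\ge n/2$, the time-$t$ map has Jacobian $1+o(1)$ and multiplies $u$ by $1+o(1)$.

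The launch density does not depend on $\theta$. The time-$t$ map therefore changes it by $o(1)$ in $L^1$, uniformly in $t$. This is immediate when the density of $U$ is continuous with compact support, and follows in general by approximation in $L^1$. But advancing the launch state by time $t$ replaces $(\gamma,\Theta)$ by $(\gamma-\rho t,\Theta)$. The laws of these two pairs thus differ by $o(1)$ in total variation. Averaging over $0\le t\le2\pi/\rho$ makes the first coordinate uniform and independent of the second. Hence every pocket has probability $1/37+o(1)$, which proves (c).

Constant deceleration falls under (c), so that model cannot show the persistent bias of (a). Air resistance falls under (a). So does friction against the rim, since the force on the rim grows as $\dot\theta^2$.

\subsection{The descent to the deflectors}
\label{descent}

Result 2 allows any descent, but one might fear that the descent cancels the bunching. We check that it does not when friction and tilt are small. Let $y$ be the ball's distance from the axis in units of $r$. After the drop,
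\begin{align*}
\ddot y&=\cos^2\!\alpha\,(y\dot\theta^2-1-\mu\cos\theta)-\varepsilon D\dot y,\\
\tfrac{d}{dt}(y^2\dot\theta)&=\mu y\sin\theta-\varepsilon Dy^2\dot\theta .
\end{align*}
The drag factor $D(y,\dot y,\dot\theta)$ is any fixed smooth function with $D(1,0,1)=1$.

Place the deflectors on the circle $y=1-2\varepsilon d/3$, with $d>0$. Let $\gamma_d$ be the position on the rotor under the ball when it reaches them. Put $\nu=\sqrt3\cos\alpha$, and assume $\alpha<54^\circ$ so that $\nu>1$. Define $\tau_0$ by $\tau_0-\nu^{-1}\sin\nu\tau_0=d$. We assume $\sin\nu\tau_0\ne0$, which excludes only a discrete set of values of $d$.

\begin{result}
Take launches as in Section~\ref{blind}. For each sufficiently small $\kappa$, we have $\E e^{i\gamma_d}=A^d\chi_1+o(1)$ as $\varepsilon\to0$ with $\kappa,\rho,d,\alpha$ fixed. Here
\[
|A^d|=\tfrac12(1+\rho)|M|\kappa+O(\kappa^2),
\]
and
\[
M=\frac{\nu^2}{\nu^2-1}\,
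\frac{e^{i\tau_0}-\cos\nu\tau_0-i\nu^{-1}\sin\nu\tau_0}{1-\cos\nu\tau_0}\ne0 .
\]
\end{result}

To derive this, substitute $y=1-2\varepsilon Y/3$ and $y^2\dot\theta=1+\varepsilon(\frac\kappa3\cos\theta-Q)$. The resulting equations are smooth in $\varepsilon$, and at $\varepsilon=0$ they read
\[
\dot\theta=1,\quad\dot Q=1-\kappa\sin\theta,\quad\ddot Y+\nu^2Y=\nu^2Q .
\]
At the drop, $Y=\dot Y=\ddot Y=0$ exactly and $Q=O(\varepsilon)$. So $Y$, as a function of the time $\tau$ since the drop, converges to
\[
\int_0^\tau\big(1-\cos\nu(\tau-\sigma)\big)\big(1-\kappa\sin(\Theta+\sigma)\big)\,d\sigma .
\]
The convergence holds with three derivatives on bounded intervals, uniformly in $\Theta$. For $\kappa<1$ the limit is positive for $\tau>0$ and has positive third derivative at $\tau=0$. Hence, for small $\varepsilon$, the ball does not return to the rim before it reaches the deflectors.

At $\kappa=0$ the limit is strictly increasing, and crosses $d$ at $\tau_0$ with slope $C=1-\cos\nu\tau_0>0$. For small $\kappa$, the implicit function theorem gives a simple first crossing at
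\begin{gather*}
\tau(\Theta)=\tau_0+\kappa\,{\rm Im}(Be^{i\Theta})/C+O(\kappa^2),\\
B=\int_0^{\tau_0}\big(1-\cos\nu(\tau_0-\sigma)\big)e^{i\sigma}\,d\sigma .
\end{gather*}
Thus $\gamma_d=\gamma+(1+\rho)\tau(\Theta)+o(1)$. Apply (\ref{main}) to $H=e^{i(\gamma+(1+\rho)\tau(\theta))}$, noting that $\eta$ and $\eta_1$ tend to zero. Using $K(X)=X-\kappa\cos K(X)$, we find that $A^d$ is the mean of $e^{i\phi}$ over uniform $X$, where
\[
\phi=X+(1+\rho)\big[\tau_0-\kappa\,{\rm Re}(Me^{iX})\big]+O(\kappa^2)
\]
and $M=1+iB/C$. Expanding in $\kappa$ gives the stated modulus. Integration by parts gives
\[
M=\frac{\nu}{C}\int_0^{\tau_0}\sin\nu(\tau_0-\sigma)\,e^{i\sigma}\,d\sigma,
\]
which evaluates to the stated expression. It is nonzero because $|\cos\nu\tau_0+i\nu^{-1}\sin\nu\tau_0|<1$.

To first order, then, the descent multiplies the signal by $|M|$. This factor tends to one for a short descent.

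\subsection{A worked example}
\label{example}

To obtain a numerical return we must specify the scatter. As in Ref.~\onlinecite{smalltse}, we now let the resting place depend on $\gamma$ alone. We take it to be $\gamma+Z$, where $Z$ is independent with density $(1+2\lambda\cos(z-z_0))/(2\pi)$. The pocket centred at $z_j$ then wins with probability
\[
\frac1{37}\Big[1+2\lambda\,\frac{\sin(\pi/37)}{\pi/37}\,\E\cos(z_j-z_0-\gamma)\Big].
\]
Some pocket is centred within $\pi/37$ of the best direction, so
\begin{equation}
R=\tfrac{36}{37}\big(1+2\lambda c\,|\E e^{i\gamma}|\big)-1,\quad0.995\le c\le1 .
\label{return}
\end{equation}

With this scatter, even a perfect predictor who bets on 18 adjacent pockets wins with probability at most $18/37+(2\lambda/\pi)\sin(18\pi/37)$. The hit rate $13/22$ of Small and Tse therefore requires $\lambda\ge0.164$, and we take $\lambda=0.164$.

The other parameters are illustrative. Take $\tan\alpha=0.35$, $\omega_c=\Omega=3$~rad/s and $f(\omega)=0.015\,\omega^2$. Let the launch point be uniform, and let the launch speed $\omega_c\sqrt{u_0}$ be uniform between 22 and 26~rad/s. The ball then makes about 22 laps in about 19 seconds, and the distance it covers varies by nearly two laps.

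Here $\varepsilon=0.015$, $\rho=1$ and $\mu=0.01\kappa$, so $\delta$ is about $0.2\kappa$ degrees. Also $L(u)=(1-u^{-1/2})/\varepsilon$, which gives
\[
{\rm Var}\,T_0=\frac1{\varepsilon^2}\Big[\frac9{572}-\Big(\frac34\ln\frac{13}{11}\Big)^2\Big]<0.163 .
\]
Hence $0.918\le|\chi_1|\le1$. For $\kappa\le1$ we have $|A_1|=2J_1(\kappa)$ and $\eta=(0.116+0.031\kappa)\kappa$. Substituting in (\ref{factor}) and (\ref{return}) gives Table~\ref{returns}.

\begin{table}[h]
\caption{{\bf Bounds for a player who never measures the ball.} The ranges include the full error term of Result 2. The tilts are rounded.}
\label{returns}
\begin{ruledtabular}
\begin{tabular}{llll}
Tilt & $\kappa$ & Signal & Best return\\
\hline
$0$ & $0$ & $0$ & $-2.7\%$\\
$0.015^\circ$ & $0.075$ & $0.059$ to $0.084$ & negative\\
$0.025^\circ$ & $0.125$ & $0.099$ to $0.140$ & $0.4\%$ to $1.8\%$\\
$0.1^\circ$ & $0.5$ & $0.379$ to $0.551$ & $9.3\%$ to $14.9\%$\\
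$0.2^\circ$ & $1$ & $0.660$ to $1$ & $18.2\%$ to $29.3\%$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Both bounds increase with $\kappa$ on $[0,1]$, so the break-even tilt lies between $0.015^\circ$ and $0.025^\circ$. This is at most an eighth of the tilt at which a forbidden zone opens. At $0.2^\circ$ the player keeps at least $66\%$ of the signal of a perfect predictor.

The last row should be compared with the $18\%$ of Small and Tse with some care. Ours is a calculated return on one pocket, theirs was observed on half the wheel, and 22 trials fix $\lambda$ only loosely. Equation (\ref{return}) gives the return for any other $\lambda$.

\section{Edges and defences}
\label{defence}

The player of Section~\ref{blind} needs the speed of the rotor, its position at the launch, and one fixed offset. The offset can be learned from past outcomes at the same rotor speed, since a Fourier coefficient estimated from $N$ independent spins has root mean square error at most $N^{-1/2}$. The drag law, the dimensions of the wheel and the direction of tilt need not be known.

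Three natural defences therefore fail in this model. Closing the bets just after the launch fails, because the player uses nothing that happens later. Randomising the launch point fails, because Result 2 already assumes it. Throwing harder fails whenever the drag grows faster than the speed.

Two defences work. The first is levelling. For $\kappa\le1$ the signal is at most $(1+\rho)\kappa/2+\eta$, and (\ref{return}) turns this into a tolerance. In our example the tolerance is about $0.2$~mm across the wheel. The second is to turn the rotor through an extra, uniformly random angle after the bets close, which makes $\gamma$ exactly uniform on any table.

The model leaves out the spin of the ball and changes in the track from one launch to the next. These could matter, because the prediction reaches a long way ahead. In the example $\rho T$ is about 58 radians, so an unnoticed change of $1\%$ in the rotor speed or the drag moves it by about $0.6$ radians. Whether a real wheel is steady enough is an experimental question. Equation (\ref{bessel}) offers a direct test, since it predicts how the bias should vary when one shims the table and changes the rotor speed.

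\end{document}
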